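\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\let\emptyset\varnothing
\let\epsilon\varepsilon
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\S{\mathcal S}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\P{\mathcal P}
\def\z{\mathbf z}
\def\cl{\operatorname{cl}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Hypothesis testing for stationary processes over general alphabets:\\ the least level and the exact range of Ryabko's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary ergodic process is to be tested for membership in a family $H_0$, with Type I error at most $\alpha$ at every sample size and with almost surely finitely many Type II errors. For finite alphabets, Ryabko characterized the families for which this is possible for all $\alpha$, and left other alphabets open. We consider arbitrary Polish alphabets. If the alternatives satisfy a moment condition, however weak, we show that for every $H_0$ the infimum of the attainable levels equals the supremum of the mass that limit points of $H_0$ give to the alternative in their ergodic decompositions. This refines the known criterion even for finite alphabets. The assumption cannot be removed: the criterion is valid within a hereditary class of marginal distributions if and only if the class is $\sigma$-compact. For unrestricted integer-valued processes testability is $\boldsymbol\Sigma^1_2$-complete, so no criterion of the same logical form exists. The level formula concerns tests with open rejection regions; a version for all measurable tests holds for alternatives of finite relative entropy rate.
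\end{abstract}
\centerline{\em Keywords: Hypothesis testing, ergodic decomposition, infinite alphabets, sequential tests.}

\section{Introduction}
Let $X_1,\dots,X_n$ be a sample from an unknown stationary ergodic process with values in a Polish space $A$, such as $\N$ or $\R$. We want to decide whether the distribution of the process lies in a given family $H_0$ or in the family $H_1$ of the remaining distributions under consideration. Nothing is assumed about the dependence between the observations.

A test has {\em level} $\alpha$ if, under every distribution in $H_0$ and at every sample size, it rejects with probability at most $\alpha$. It is {\em consistent} if, under every distribution in $H_1$, it almost surely rejects from some time on. We ask at which levels consistent tests exist.

\noindent{\bf Prior work.}
For a finite alphabet, with $H_1$ consisting of all ergodic processes outside $H_0$, Ryabko \cite{r09,r12} proved that consistent tests exist at all levels if and only if
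\begin{equation}\label{eq:crit}
W_\rho(H_1)=0\quad\text{for every }\rho\in\cl H_0,
\end{equation}
where $W_\rho$ is the ergodic decomposition of $\rho$. His proof uses compactness of the space of stationary processes. His monograph \cite[Section~1.3]{r19} leaves general alphabets as an open problem. Other questions from that monograph, on the relations between notions of consistency and on testing independence, were recently addressed by Yao \cite{y1,y2,y3}. For real-valued ergodic processes, Nobel \cite{nob} gave sufficient conditions for the existence of a test that is eventually correct under both hypotheses, with no constraint on the level.

More is known for i.i.d.\ data. Topological criteria appear in \cite{dp,gk,bsgm}; the last of these works with open decision regions, as we mostly do. Ram and Ramdas \cite{rr} construct sequential tests of power one for weakly compact nulls on Polish spaces, and Ramdas \cite{ram} characterizes the i.i.d.\ problems that admit such tests. Testability from a sample of fixed size is characterized in \cite{lrr}.

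\noindent{\bf The results.}
We take closures over a compactification of the alphabet, and let $H_1$ consist of the ergodic processes outside $H_0$ whose one-dimensional marginal belongs to a class $\P$. The class is assumed to be hereditary, that is, convex and closed under passing to the components of a mixture. Examples are the class of all distributions and the class of distributions with finite mean. Our main result, stated precisely in Section~\ref{s:main}, is as follows.

\smallskip
\noindent{\bf Theorem.} If $\P$ is $\sigma$-compact, then for every $H_0$ the infimum of the levels of consistent tests with open rejection regions equals $\sup_{\rho\in\cl H_0}W_\rho(H_1)$. If $\P$ is not $\sigma$-compact, then some $H_0$ satisfies \eqref{eq:crit} and has no consistent measurable test of any level below~1.
\smallskip

In particular, Ryabko's criterion holds for real- and integer-valued processes under any moment condition on the alternative, with no tightness assumption on $H_0$. With no restriction on the alternative, it holds exactly for compact alphabets. For finite alphabets the theorem adds to \cite{r09} the value of the least level. We also show that when this value is zero the tests can be made sequential.

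One would most like a criterion that needs no assumption at all, and might hope to get it by modifying \eqref{eq:crit}. We prove that for $A=\N$ no condition of the form ``for all $u$ there exists $v$ such that a Borel relation holds'' is equivalent to testability. Finally, on uncountable alphabets openness of the rejection regions is a real restriction, and in Section~\ref{s:meas} we remove it for alternatives of finite relative entropy rate.

The tests are obtained by convex separation, in the tradition of Kraft and Le Cam \cite{kraft}. The counterexample adapts the idea of Preiss's proof \cite{preiss} that a compact set of measures on the rationals need not be tight; Preiss also used Hurewicz's theorem to turn his example into a dichotomy. For earlier $\boldsymbol\Sigma^1_2$-complete sets in analysis see \cite{bkl}. Our results concern existence, and we make no claim about computational efficiency.

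\section{Preliminaries}\label{s:prel}
Let $A$ be a Polish space and fix a metrizable compactification $\bar A$. For $\N=\{1,2,\dots\}$ we take $\N\cup\{\infty\}$, and for $\R$ we take $[-\infty,\infty]$. A distribution on $A$ is regarded as a distribution on $\bar A$. Spaces of distributions carry the weak topology, and $\cl$ denotes closure.

Let $\S$ be the compact metrizable space of stationary distributions on $\bar A^\infty$, let $\E$ be the set of ergodic ones, and let $\E_A$ be the set of ergodic distributions concentrated on $A^\infty$. For finite $A$ the topology of $\S$ is that of the distributional distance of \cite{r09}. The {\em marginal} of a process is the law of $X_1$.

Let $\F$ be the space of continuous functions on $\bar A^\infty$ that depend on finitely many coordinates, and write $\rho(f)=\int f\,d\rho$. If $f$ is a function of $X_{1..k}=(X_1,\dots,X_k)$, put
$$
\nu_n(f)=\frac1{n-k+1}\sum_{i=1}^{n-k+1}f(X_{i..i+k-1})
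$$
for $n\ge k$, and $\nu_n(f)=0$ for $n<k$. By the ergodic theorem, $\nu_n(f)\to\mu(f)$ a.s.\ under each $\mu\in\E$. The maximal ergodic inequality states that
\begin{equation}\label{eq:max}
\rho\big(\sup\nolimits_n\nu_n(g)>1\big)\le\rho(g)\qquad(\rho\in\S,\ g\ge0).
\end{equation}

We use {\bf ergodic decomposition} in the following form \cite{gray}. There is a Borel map $\bar A^\infty\to\E$ such that, for every $\rho\in\S$, the image $W_\rho$ of $\rho$ under this map is the unique distribution on $\E$ with $\rho=\int\mu\,dW_\rho(\mu)$. Hence $\rho\mapsto W_\rho$ commutes with taking mixtures, and $\alpha\xi\le\rho$ implies $\alpha W_\xi\le W_\rho$. On non-Borel sets $W_\rho$ means outer measure.

\begin{definition}[tests]
A test is a sequence of Borel rejection regions $R_n\subset A^n$. It is {\em open} if every $R_n$ is open in $A^n$. It has {\em level} $\alpha$ if $\rho(R_n)\le\alpha$ for all $\rho\in H_0$ and all $n$. It has {\em sequential level} $\alpha$ if $\rho(X_{1..n}\in R_n\text{ for some }n)\le\alpha$ for all $\rho\in H_0$. It is {\em consistent} if $\mu(X_{1..n}\in R_n\text{ for all large }n)=1$ for all $\mu\in H_1$. The infimum of the levels of consistent open tests is denoted $\alpha^*(H_0,H_1)$.
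\end{definition}
If $A$ is finite or $A=\N$, every test is open. Since a test may always reject, $\alpha^*\le1$.

\begin{definition}[hereditary classes]
A nonempty Borel set $\P$ of distributions on $A$ is {\em hereditary} if it is convex and every random distribution $Q$ whose mean $\mathbb EQ$ lies in $\P$ lies in $\P$ almost surely. The set of ergodic processes with marginal in $\P$ is denoted $\E_\P$.
\end{definition}
For a hereditary class,
\begin{equation}\label{eq:her}
\delta\,\mathbb EQ\le P\text{ for some }P\in\P,\ \delta\in(0,1)\quad\Longrightarrow\quad Q\in\P\text{ a.s.}
\end{equation}
Indeed, $P$ is the mean of the random distribution that equals $Q$ with probability $\delta$ and $(P-\delta\,\mathbb EQ)/(1-\delta)$ otherwise.

\section{Main results}\label{s:main}
All our tests are assembled from tests of one kind. For a finite set $\G\subset\F$ of nonnegative functions, let $\psi_\G$ be the open test that
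$$
\text{rejects at time $n$ if and only if }\ \nu_n(g)>1\text{ for all }g\in\G .
$$
We shall choose a sequence of sets $\G_1,\G_2,\dots$. To approach the least level, we use $\psi_{\G_{j(n)}}$ at time $n$, where $j(n)$ grows slowly. To obtain a sequential test, we run the tests $\psi_{\G_j}$ in parallel. The proofs are in Section~\ref{s:proofs}.

\begin{theorem}\label{th:main}
Let $\P$ be a $\sigma$-compact hereditary class, let $H_0$ be any nonempty set of stationary $A$-valued processes, and let $H_1=\E_\P\setminus H_0$. Then
\begin{equation}\label{eq:level}
\alpha^*(H_0,H_1)=\sup_{\rho\in\cl H_0}W_\rho(H_1).
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] For every $\alpha\in(0,1)$ there is a consistent open test of level $\alpha$.
\item[(ii)] For every $\alpha\in(0,1)$ there is a consistent open test of sequential level $\alpha$.
\item[(iii)] $W_\rho(H_1)=0$ for every $\rho\in\cl H_0$.
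\end{itemize}
\end{theorem}
The criterion of \cite{r09} is the equivalence of (i) and (iii) for a finite alphabet and the class of all distributions. The next theorem shows that Theorem~\ref{th:main} extends to no other hereditary class.

\begin{theorem}\label{th:fail}
Let $\P$ be a hereditary class that is not $\sigma$-compact. There is a family $H_0\subset\E_\P$ of hidden Markov processes, each with finitely many hidden states, such that (iii) holds for $H_1=\E_\P\setminus H_0$, yet no test of level less than~1, open or not, satisfies $\mu(R_n)\to1$ for all i.i.d.\ processes $\mu\in H_1$.
\end{theorem}

Could another condition replace (iii) when the alternative is unrestricted? Take $A=\N$. A hypothesis that can be tested against its complement in $\E_\N$ at some level below 1 is closed in $\E_\N$ (see Step~1 of the proof of Theorem~\ref{th:main}). If nonempty, it therefore has the form $H(r)=\E_\N\cap\cl\{r_1,r_2,\dots\}$ for a sequence $r\in\E_\N^\infty$.

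Recall that a set is $\boldsymbol\Sigma^1_2$ if it has the form $\{r:\exists u\,\forall v\ (r,u,v)\in B\}$, where $B$ is Borel and $u,v$ range over Polish spaces. Such a set is {\em complete} if every $\boldsymbol\Sigma^1_2$ subset of $\{0,1\}^\infty$ is its preimage under a continuous map.

\begin{theorem}\label{th:complete}
The set $\{r\in\E_\N^\infty:\alpha^*(H(r),\E_\N\setminus H(r))=0\}$ is $\boldsymbol\Sigma^1_2$-complete.
\end{theorem}
The complement of a complete $\boldsymbol\Sigma^1_2$ set is not $\boldsymbol\Sigma^1_2$ \cite[Section~37]{kech}. So testability is not equivalent to any condition $\forall u\,\exists v\ (r,u,v)\in B$ with $B$ Borel. Condition (iii) has this form, and so does every condition that imposes a Borel requirement on all limit points of $H_0$, or on all their mixtures.

\section{Examples}\label{s:ex}
{\em Classes of marginals.} Let $h:A\to[0,\infty]$ have compact sublevel sets, with $h\not\equiv\infty$. Extended by $\infty$, it is lower semicontinuous on $\bar A$, so the sets $\{P:P(h)\le j\}$ are compact. Hence $\{P:P(h)<\infty\}$ is $\sigma$-compact, and it is clearly hereditary. On $\R$ or $\N$ one may take $h(x)=|x|$, $h(x)=\log\log(e+|x|)$, or any other continuous $h\ge0$ that tends to infinity with $|x|$. The class of all distributions on a compact alphabet is covered too.

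For classes on the other side of the dichotomy, let $Z$ be the Cantor space of all subsets of $\N$. Let $Z_0$ and $Z_\infty$ consist of the finite and of the infinite subsets. Write $z_1<z_2<\dots$ for the elements of $z\in Z$, and put $z_k=\infty$ for $k>|z|$. By Baire's theorem $Z_\infty$ is not an $F_\sigma$ set. So $\P$ is not $\sigma$-compact if there is a continuous map $z\mapsto P_z$, into the distributions on $\bar A$, with
\begin{equation}\label{eq:embed}
P_z\in\P\iff z\in Z_\infty .
\end{equation}
For the class of all distributions on $\N$, such a map is
\begin{equation}\label{eq:pz}
P_z=\sum_{k\ge1}2^{-k}\delta_{z_k}.
\end{equation}
The same formula works for every noncompact $A$, once $\N$ is identified with a sequence in $A$ that converges to a point of $\bar A\setminus A$. For the distributions on $\N$ with all moments finite, take $P_z(a)$ proportional to $a^{-2-|z\cap[1,a]|}$. Thus the criterion is valid among processes with finite variance, but not among processes with all moments finite.

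\smallskip
{\em Intermediate levels.} Let $A=\{0,1\}$, and let $H_0$ consist of the constant process $111\dots$ and the stationary periodic processes with periods $0^k1^{2k}$, $k\in\N$. The only other point of $\cl H_0$ is the mixture of $000\dots$ and $111\dots$ with weights $1/3$ and $2/3$. Therefore $\alpha^*(H_0,\E\setminus H_0)=1/3$.

Now let $A=\N$, and let $H_0$ consist of the periodic processes in which $k$ ones are followed by $k$ copies of the symbol $k$, for $k\ge2$. This set is closed among the stationary $\N$-valued processes. Over $\bar A$ it has one limit point, the equal mixture of the constants $1$ and $\infty$. So $\alpha^*=1/2$ against the alternatives with finite mean. This is why closures are taken over $\bar A$.

\smallskip
{\em Markov and autoregressive models.} Let $A$ be $\N$ or $\R$, and let $\Theta$ be a compact metric space. Let $q_\theta(\cdot\,|x)$ be a distribution on $\bar A$ that is continuous in $(\theta,x)\in\Theta\times A^p$. Let $H_0$ consist of the processes in $\E_A$ that are Markov of order $p$ with one of the kernels $q_\theta$. Then (iii) holds for every $\P$.

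To see this, let $\rho_k\in H_0$ converge to $\rho$, with parameters $\theta_k\to\theta$. Let $v$ be continuous on $\bar A$. Let $u$ be continuous on $\bar A^n$ and vanish unless its last $p$ arguments lie in a given compact subset of $A^p$. The function
$$
f_\theta=u(X_{1..n})\big(v(X_{n+1})-q_\theta(v\,|X_{n-p+1..n})\big)
$$
belongs to $\F$ and is the uniform limit of the $f_{\theta_k}$, so $\rho(f_\theta)=0$. Hence, in the two-sided extension of $\rho$, the law of the next symbol given the past is $q_\theta$ whenever the last $p$ symbols lie in $A$. The past determines the ergodic component almost surely, so almost every component has the same property. The $A$-valued components therefore lie in $H_0$.

This covers the family of all ergodic Markov chains of order $p$ on $\N$: take for $\Theta$ the set of all kernels from $\N^p$ to $\bar A$. It also covers the autoregressions $X_{n+1}=F(X_{n-p+1..n})+\eta_{n+1}$, where $F$ is unknown with a given Lipschitz constant and the noise is independent of the past with an unknown law. Here $\theta$ consists of $F$, normalized by $F(0)=0$, and a distribution on $[-\infty,\infty]$. Neither family is tight. By Theorem~\ref{th:main}, each can be tested sequentially against all other ergodic processes that satisfy a given moment condition.

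\section{Measurable tests}\label{s:meas}
Discontinuous tests can do better than \eqref{eq:level}. For $A=[0,1]$, the family of constant processes with a positive value has an obvious consistent test of level~0, although it is not closed. To describe all measurable tests we need a finer closure.

Let $\S^*$ be the set of shift-invariant, finitely additive probabilities on the algebra of finite-dimensional Borel events in $A^\infty$. It is compact in the topology of convergence on each such event, and we write $\cl^*$ for closure in it. Each $\rho\in\S^*$ has a largest countably additive minorant $\rho^c$ \cite{yh}, which extends to a measure on $A^\infty$. The shift of $\rho^c$ is another such minorant with the same mass, so $\rho^c$ is stationary. Let $W_\rho$ be the ergodic decomposition of $\rho^c$, a measure of mass at most~1.

Fix a distribution $\lambda$ on $A$. The relative entropy rate of a stationary process $\xi$ is
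$$
I(\xi)=\sup_n\frac1n\mathrm{KL}(\xi|_{A^n}\,\|\,\lambda^n)=\lim_n\frac1n\mathrm{KL}(\xi|_{A^n}\,\|\,\lambda^n),
$$
where $\mathrm{KL}$ is the Kullback--Leibler divergence. Put $\E_\lambda=\{\mu\in\E_A:I(\mu)<\infty\}$. For finite $A$ and uniform $\lambda$ this is all of $\E$. For $A=\R$ and the Cauchy distribution, it contains every ergodic process with a finite logarithmic moment and a finite differential entropy rate.

\begin{theorem}[measurable tests]\label{th:meas}
Let $H_0$ be any nonempty set of stationary $A$-valued processes, and let $H_1=\E_\lambda\setminus H_0$. The infimum of the levels of all consistent tests equals $\sup_{\rho\in\cl^*H_0}W_\rho(H_1)$. If this number is zero, there are consistent tests of every sequential level $\alpha\in(0,1)$.
\end{theorem}

\section{Proofs}\label{s:proofs}
The first three lemmas are used to construct tests, and the last two to construct counterexamples.

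\begin{lemma}[separation]\label{l:sep}
Let $C\subset\S$ be compact and convex, and let $\alpha\in(0,1)$. Suppose that $\alpha\xi\le\rho$ holds for no $\xi\in C$ and $\rho\in\cl H_0$. Then there is a finite set $\G\subset\F$ of nonnegative functions such that $\psi_\G$ has sequential level $\alpha$ and $\xi(g)>1$ for all $\xi\in C$ and $g\in\G$.
\end{lemma}
\begin{proof}
If $C$ is empty, take $\G=\{0\}$. Otherwise fix $\rho\in\cl H_0$, and work in the space of linear functionals on $\F$ with pointwise convergence. The compact convex set $\rho-\alpha C$ is disjoint from the closed convex cone of positive functionals. By the Hahn--Banach theorem there is $g\in\F$ on which every positive functional is nonnegative and for which $\rho(g)<\alpha\min_{\xi\in C}\xi(g)$. Evaluation at a point is a positive functional, so $g\ge0$. After rescaling, $\rho(g)<\alpha$ and $\min_{\xi\in C}\xi(g)>1$.

The open sets $\{\rho':\rho'(g)<\alpha\}$ obtained in this way cover the compact set $\cl H_0$. Let $\G$ correspond to a finite subcover. Each $\rho\in H_0$ has $\rho(g)<\alpha$ for some $g\in\G$. The test $\psi_\G$ can reject only if $\sup_n\nu_n(g)>1$ for this $g$, so \eqref{eq:max} gives the sequential level.
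\end{proof}

\begin{lemma}[localization]\label{l:loc}
Let $\mu\in\E\setminus\cl H_0$ and $\epsilon>0$. There is a nonnegative $f\in\F$ such that $\mu(f)<1$ and $\rho(f)\ge1/\epsilon$ for all $\rho\in H_0$.
\end{lemma}
By Markov's inequality, stationary processes near $\mu$ then have few ergodic components in $H_0$.
\begin{proof}
Choose $u_1,\dots,u_l\in\F$ and $\delta>0$ with $\sum_i|\rho(u_i)-\mu(u_i)|\ge\delta$ for all $\rho\in H_0$. For large $m$ put $f=(\delta\epsilon)^{-1}\sum_i|\nu_m(u_i)-\mu(u_i)|$. Stationarity and Jensen's inequality give $\rho(f)\ge1/\epsilon$ on $H_0$. The ergodic theorem gives $\mu(f)\to0$ as $m\to\infty$.
\end{proof}

\begin{lemma}[empirical marginals]\label{l:emp}
A $\sigma$-compact hereditary class $\P$ is the union of compact sets $\K_1\subset\K_2\subset\dots$ with the following property. Under every $\mu\in\E_\P$, almost surely there is $j$ such that $\hat P_n:=\frac1n\sum_{i\le n}\delta_{X_i}$ belongs to $\K_j$ for all $n$.
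\end{lemma}
This lemma takes the place of a rate of convergence, which ergodic processes do not have. Its proof uses the greedy covering familiar from proofs of the ergodic theorem \cite{kw}.
\begin{proof}
Write $\P$ as an increasing union of compact sets $\P_j$. Let $\K_j$ be the set of distributions $Q$ such that $Q\le2^jP'$ for some $P'\in\P_j$. These sets are compact and increasing, and $\P_j\subset\K_j\subset\P$ by \eqref{eq:her}.

Let $\mu$ have marginal $P\in\P$, and suppose that the assertion fails with probability greater than $2\delta>0$. Fix $j$, and choose $L$ with $\mu(\hat P_n\notin\K_j\text{ for some }n\le L)>2\delta$. Call a block of consecutive observations bad if its length is at most $L$ and its empirical distribution is outside $\K_j$. Scan $t=1,\dots,L$. Whenever $t$ is not yet covered and a bad block starts at $t$, select the shortest such block. The selected blocks are disjoint, lie in $[1,2L]$, and cover every $t\le L$ at which a bad block starts.

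Let $U$ be uniform on $\{1,\dots,2L\}$ and independent of the process. By stationarity, $U$ is covered with probability at least $\delta$. Conditionally on this event, let $Q_j$ be the empirical distribution of the block that contains $U$. Then $Q_j\notin\K_j$. Given the process and the block, $U$ is uniform in the block. So $\mathbb EQ_j$ is the conditional law of $X_U$ given that $U$ is covered, and $\delta\,\mathbb EQ_j\le P$.

Take independent random distributions $Q_1,Q_2,\dots$ with these laws, and put $Q=\sum_j2^{-j}Q_j$. Then $\delta\,\mathbb EQ\le P$, so by \eqref{eq:her} almost surely $Q\in\P_j$ for some $j$. For that $j$, the inequality $Q_j\le2^jQ$ gives $Q_j\in\K_j$, a contradiction.
\end{proof}

A {\em tree} is a set of finite sequences of positive integers that contains the empty sequence and is closed under taking initial segments. A {\em branch} is an infinite sequence all of whose initial segments are in the tree. A family of trees $(\tau_y)_{y\in Y}$, indexed by a compact metric space, is {\em continuous} if $\{y:t\in\tau_y\}$ is clopen for every $t$. Call it {\em admissible} if, in addition, it includes each of the trees
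$$
\sigma_n=\{t:|t|\le n\text{ or }t_1\ge n\},\qquad n\in\N .
$$
The trees $\sigma_n$, together with the tree $\sigma_\infty$ of all sequences, form an admissible family indexed by $\N\cup\{\infty\}$. Each of them has a branch.

Fix an admissible family, and recall the notation $Z,Z_0,Z_\infty$ from Section~\ref{s:ex}. For $s\in Z_0$, let $h_y(s)$ be the least $j\in\{0,\dots,|s|\}$ such that some $t\in\tau_y$ of length $|s|-j$ satisfies $t_i\le s_{i+j}$ for all $i\le|s|-j$. Only finitely many $t$ are involved, so $h_y(s)$ is continuous in $y$. By truncating $t$ we see that $h_y(s)$ does not decrease when larger elements are appended to $s$. Hence
$$
h_y(z)=\sup_L h_y(z\cap[1,L])
$$
extends $h_y$ to a lower semicontinuous function on $Z$. Consequently the set
$$
\Gamma=\{\text{distributions $\kappa$ on $Z$}:\ \kappa(h_y)\le1\text{ for all }y\in Y\}
$$
is compact.

\begin{lemma}[measures on finite sets]\label{l:tree}\mbox{}
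\begin{itemize}
\item[(a)] If $\tau_y$ has no branch, then $h_y=\infty$ on $Z_\infty$.
\item[(b)] $\kappa(Z_\infty)=0$ for all $\kappa\in\Gamma$.
\item[(c)] Suppose that every $\tau_y$ has a branch, and that $Z_\infty$ is the union of sets $F_1\subset F_2\subset\dots$. Then for some $N$ there is $\kappa\in\Gamma$ with rational weights and with finite support contained in $Z_0\cap\cl F_N$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z\in Z_\infty$ and $h_y(z)=j<\infty$. Then $\tau_y$ contains arbitrarily long sequences $t$ with $t_i\le z_{i+j}$. By K\"onig's lemma it has a branch $b$ with $b_i\le z_{i+j}$ for all $i$. This proves (a). If $\tau_y=\sigma_n$, it also gives $z_{j+1}\ge n$. So, for indices $y_n$ with $\tau_{y_n}=\sigma_n$, we have $h_{y_n}\to\infty$ on $Z_\infty$. Now (b) follows from Fatou's lemma.

For (c), put $S=Z_0\cap\bigcup_N\cl F_N$. We first show that for every distribution $\pi$ on $Y$,
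\begin{equation}\label{eq:pi}
\int h_y(s)\,d\pi(y)<1\quad\text{for some }s\in S .
\end{equation}
The pairs $(y,b)$ such that $b$ is a branch of $\tau_y$ form a closed set. So a branch $b(y)$ can be chosen in a universally measurable way, by the Jankov--von Neumann theorem \cite[18.1]{kech}. Choose $z\in Z_\infty$ growing so fast that the sets $B_k=\{y:\max_{i\le k}b_i(y)>z_k\}$ satisfy $\pi(B_k)\le4^{-k}$.

Suppose that $s\in Z_0$ and $s_k\ge z_k$ for all $k\le|s|$. Let $j(y)$ be the supremum of those $k$ for which $y\in B_k$, or $0$ if there are none. If $j=j(y)<|s|$, then $b_i(y)\le z_{i+j}\le s_{i+j}$ for all $i\le|s|-j$. So in all cases $h_y(s)\le j(y)$, and
$$
\int h_y(s)\,d\pi(y)\le\sum_{k\ge1}k4^{-k}=4/9 .
$$
It remains to find such an $s$ in $S$. The set $Z'=\{z'\in Z_\infty:z'_k\ge z_k\text{ for all }k\}$ is nonempty and closed in the Polish space $Z_\infty$. By Baire's theorem there are $N$ and a finite initial segment $s$ of an element of $Z'$ such that $\cl F_N$ contains all elements of $Z'$ that begin with $s$. For large $l$ the set $s\cup\{z_l,z_{l+1},\dots\}$ is one of these, and it converges to $s$ as $l\to\infty$. Thus $s\in S$, which proves \eqref{eq:pi}.

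Consider the convex hull in $C(Y)$ of the functions $y\mapsto h_y(s)$, $s\in S$. If it were disjoint from the open convex set $\{u:\max u<1\}$, the Hahn--Banach and Riesz theorems would give a distribution $\pi$ violating \eqref{eq:pi}. So some finitely supported $\kappa$ on $S$ has $\max_y\kappa(h_y)<1$. A small perturbation makes its weights rational. Its support lies in a single $\cl F_N$ because the sets $F_N$ increase.
\end{proof}

Next we build a hypothesis from $\Gamma$. Let $\P$ be hereditary, and let $z\mapsto P_z$ be a continuous injection satisfying \eqref{eq:embed}. Let $\mu_z$ be the i.i.d.\ process with marginal $P_z$.

For $L\ge2$ and $\z=(z^1,\dots,z^L)\in Z^L$, put $z^{L+1}=\N$ and $z^{L+2}=\N\setminus\{1\}$, and define a hidden Markov process $\rho_\z$ as follows. The hidden state starts uniformly distributed on $\{1,\dots,L+2\}$. At each step it is redrawn uniformly with probability $1/L$, and otherwise stays the same. State $i$ emits a symbol with law $P_{z^i}$.

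The process $\rho_\z$ is stationary and ergodic, and it depends continuously on $\z$. It is not i.i.d.: the covariance of $u(X_1)$ and $u(X_2)$ is $1-1/L$ times the variance of $P_{z^i}(u)$ over a uniform $i$, which is positive for a suitable $u$. Conditioning on the event that the initial state is at most $L$ and is not redrawn up to time $n$, we get
\begin{equation}\label{eq:approx}
\Big|\rho_\z(R)-\frac1L\sum_{i=1}^L\mu_{z^i}(R)\Big|\le\frac{n+1}L\qquad\text{for Borel }R\subset\bar A^n .
\end{equation}
Put $\kappa_\z=\frac1L\sum_{i=1}^L\delta_{z^i\cap[1,L]}$, and let $V_L=\{\z\in Z^L:\kappa_\z\in\Gamma\}$, a clopen subset of $Z^L$. Define
\begin{equation}\label{eq:hyp}
\bar H=\{\rho_\z:L\ge2,\ \z\in V_L\},\qquad H_0=\bar H\cap\E_\P,\qquad H_1=\E_\P\setminus H_0 .
\end{equation}
Then $\mu_z\in H_1$ for all $z\in Z_\infty$. By convexity of $\P$, we have $\rho_\z\in H_0$ whenever $\z\in V_L$ and all the $z^i$ are infinite. Such tuples exist for every $L$, since $h_y(\emptyset)=0$.

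\begin{lemma}[hypotheses from trees]\label{l:hyp}
The hypotheses \eqref{eq:hyp} have the following properties.
\begin{itemize}
\item[(a)] $W_\rho(H_1)=0$ for all $\rho\in\cl\bar H$. In particular, $H_0=\E_\P\cap\cl\bar H$.
\item[(b)] If every $\tau_y$ has a branch, then no test of level less than 1 satisfies $\mu_z(R_n)\to1$ for all $z\in Z_\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Consider a convergent sequence of processes $\rho_\z\in\bar H$. If some value of $L$ occurs infinitely often, the limit is in $\bar H$, because $V_L$ is compact. Otherwise $L\to\infty$, and along a subsequence $\kappa_\z\to\kappa\in\Gamma$. Since $z\cap[1,L]\to z$ uniformly on $Z$, the measures $\frac1L\sum_{i\le L}\delta_{z^i}$ also converge to $\kappa$. By \eqref{eq:approx},
\begin{equation}\label{eq:closure}
\cl\bar H\subset\bar H\cup\Big\{\int\mu_z\,d\kappa(z):\kappa\in\Gamma\Big\}.
\end{equation}
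The elements of $\bar H$ are ergodic and lie outside $H_1$. For $\rho=\int\mu_z\,d\kappa(z)$ we have $W_\rho(\E_\P)=\kappa(Z_\infty)=0$, by Lemma~\ref{l:tree}(b).

(b) Suppose that such a test has level $\alpha<\beta<1$. The sets
$$
F_N=\{z\in Z_\infty:\mu_z(R_n)\ge\beta\text{ for all }n\ge N\}
$$
increase to $Z_\infty$. Take $N$ and $\kappa$ from Lemma~\ref{l:tree}(c). Let $L$ be a common denominator of the weights of $\kappa$, so large that $(N+1)/L<\beta-\alpha$ and every set in the support of $\kappa$ is contained in $[1,L]$. Write $\kappa=\frac1L\sum_{i\le L}\delta_{s^i}$. Since $s^i\in\cl F_N$, there is $z^i\in F_N$ with $z^i\cap[1,L]=s^i$. Then $\kappa_\z=\kappa$, so $\rho_\z\in H_0$. But \eqref{eq:approx} gives $\rho_\z(R_N)\ge\beta-(N+1)/L>\alpha$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $w$ denote the right-hand side of \eqref{eq:level}.

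{\em Step 1: $w\le\alpha^*$.} Let $(R_n)$ be a consistent open test of level $\alpha$. Extend each $R_n$ to an open subset of $\bar A^n$ with the same trace on $A^n$. The map $\rho\mapsto\rho(R_n)$ is lower semicontinuous, so $\rho(R_n)\le\alpha$ for all $\rho\in\cl H_0$. By Fatou's lemma,
$$
W_\rho(H_1)\le W_\rho\{\mu:\mu(R_n)\to1\}\le\liminf_n\int\mu(R_n)\,dW_\rho(\mu)\le\alpha .
$$
This is the argument of \cite{r09}, and it does not use $\sigma$-compactness. It also proves (i)$\Rightarrow$(iii), while (ii)$\Rightarrow$(i) is trivial.

{\em Step 2: covering the alternative.} We may assume that $w<1$ and $H_1\ne\emptyset$. Then $H_1$ is disjoint from $\cl H_0$, because $W_\mu=\delta_\mu$ for ergodic $\mu$. Fix $\epsilon\in(0,1)$. By Lemma~\ref{l:loc} and the Lindel\"of property, there are nonnegative $f_1,f_2,\dots\in\F$ such that $\rho(f_i)\ge1/\epsilon$ for all $\rho\in H_0$ and
$$
H_1=\bigcup_i\{\mu\in\E_\P:\mu(f_i)<1\}.
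$$
In particular, $H_1$ is Borel. Let $\M_j$ be the set of stationary processes whose marginal lies in the set $\K_j$ of Lemma~\ref{l:emp}, and put
$$
D_j=\{\xi\in\M_j:\xi(f_i)\le1\text{ for some }i\le j\}.
$$
These sets are compact and cover $H_1$. Let $\xi\in D_j$. Since $\P$ is hereditary, $W_\xi(\E_\P)=1$, and Markov's inequality gives $W_\xi(H_0)\le\epsilon$. So $W_\xi(H_1)\ge1-\epsilon$. The same bound holds on the closed convex hull $C_j$ of $D_j$, whose elements are mixtures of elements of $D_j$.

If $\alpha\xi\le\rho$ with $\xi\in C_j$ and $\rho\in\cl H_0$, then $w\ge W_\rho(H_1)\ge\alpha(1-\epsilon)$. Therefore Lemma~\ref{l:sep} applies to every $C_j$ whenever $\alpha(1-\epsilon)>w$.

{\em Step 3: (iii)$\Rightarrow$(ii).} Let $w=0$. Apply Lemma~\ref{l:sep} to $C_j$ with level $\alpha2^{-j}$, obtaining $\G_j$. Reject at time $n$ if one of $\psi_{\G_1},\dots,\psi_{\G_n}$ rejects. This test is open and has sequential level $\alpha$. Each $\mu\in H_1$ belongs to some $C_j$, and by the ergodic theorem $\psi_{\G_j}$ then almost surely rejects for all large $n$.

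{\em Step 4: $\alpha^*\le w$.} Let $w<\alpha<1$, and choose $\epsilon$ in Step~2 with $\alpha(1-\epsilon)>w$. Apply Lemma~\ref{l:sep} to each $C_j$ with the same level $\alpha$, obtaining $\G_j$. Consider the sets of samples
$$
E_{j,n}=\Big\{\min_{i\le j}\nu_n(f_i)\le1\ \text{ and }\ \min_{g\in\G_j}\nu_n(g)\le1\Big\}\subset A^n .
$$
We claim that there is $N_j$ such that, for $n\ge N_j$, no sample in $E_{j,n}$ has $\hat P_n\in\K_j$. Otherwise, take such samples for infinitely many $n$. Repeat each of them periodically, with a uniformly random phase, to get a process $\xi_n\in\M_j$. For every $f\in\F$, the number $\xi_n(f)$ differs by $O(1/n)$ from the value of $\nu_n(f)$ on the sample. So a limit point $\xi$ of the $\xi_n$ lies in $D_j$ and has $\xi(g)\le1$ for some $g\in\G_j$. This contradicts the choice of $\G_j$.

Take the $N_j$ strictly increasing, and let $j(n)=j$ for $N_j\le n<N_{j+1}$. Accept at times $n<N_1$, and use $\psi_{\G_{j(n)}}$ at times $n\ge N_1$. This test is open and has level $\alpha$. Let $\mu\in H_1$. By Lemma~\ref{l:emp}, almost surely $\hat P_n\in\K_{j(n)}$ for all large $n$, so
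\begin{equation}\label{eq:out}
X_{1..n}\notin E_{j(n),n}\quad\text{for all large $n$, $\mu$-a.s.}
\end{equation}
Also $\mu(f_i)<1$ for some $i$, so the first condition in the definition of $E_{j(n),n}$ almost surely holds for all large $n$. The second must therefore fail, which means that the test rejects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fail}]
Hurewicz's theorem \cite[21.18]{kech} states that if an analytic subset $B$ of a Polish space is not $F_\sigma$, then the space contains a Cantor set $C$ such that $C\setminus B$ is countable and dense in $C$. Apply it to $\P$ in the compact space of distributions on $\bar A$. Any two countable dense subsets of a Cantor set are related by a homeomorphism of the Cantor set. So we obtain a continuous injection $z\mapsto P_z$ satisfying \eqref{eq:embed}. The theorem now follows from Lemma~\ref{l:hyp}, applied to the admissible family $(\sigma_n)_{n\in\N\cup\{\infty\}}$.
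\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
A sequence of tests on the alphabet $\N$ is a point of a Cantor space. By lower semicontinuity, the level of a test on $H(r)$ can be checked on the processes $r_k$. So $r$ belongs to the set in the theorem if and only if there is a sequence of tests such that the $m$th test has level $1/m$ on $\{r_1,r_2,\dots\}$ and, for every $\mu\in\E_\N$, either $\mu\in\cl\{r_1,r_2,\dots\}$ or all the tests are consistent against $\mu$. This is a $\boldsymbol\Sigma^1_2$ condition.

Let $B\subset\{0,1\}^\infty$ be $\boldsymbol\Sigma^1_2$. It is the projection of a coanalytic subset of $\{0,1\}^\infty\times\{0,1\}^\infty$. Every such coanalytic set is a continuous preimage of the set of trees with no branch \cite[27.1]{kech}. So there is a continuous family $(\tau_{p,y})$ such that $p\in B$ if and only if $\tau_{p,y}$ has no branch for some $y$.

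For each $p$, form the disjoint union of the families $(\tau_{p,y})_y$ and $(\sigma_n)_{n\in\N\cup\{\infty\}}$. This family is admissible. Construct the hypotheses \eqref{eq:hyp} from it, using the class of all distributions on $\N$ and the injection \eqref{eq:pz}.

If $p\notin B$, Lemma~\ref{l:hyp}(b) gives $\alpha^*(H_0,H_1)=1$. If $p\in B$, choose $y$ whose tree has no branch, and let $\alpha\in(0,1)$. The set $O=\{z:h_y(z)>2/\alpha\}$ is open, contains $Z_\infty$ by Lemma~\ref{l:tree}(a), and has $\kappa(O)\le\alpha/2$ for all $\kappa\in\Gamma$. Put
$$
H'=\bar H\cup\{\mu_z:z\notin O\}.
$$
The added set is compact and disjoint from $\E_\N$. So $H_0\subset H'$ and $H_1\subset\E\setminus H'$, and \eqref{eq:closure} gives $W_\rho(\E\setminus H')\le\alpha/2$ for all $\rho\in\cl H'$. Apply \eqref{eq:level} with the compact alphabet $\N\cup\{\infty\}$ and the class of all distributions on it. We get a consistent test of level $\alpha$ for $H'$ against $\E\setminus H'$, and hence for $H_0$ against $H_1$. Thus $\alpha^*(H_0,H_1)=0$.

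It remains to encode $H_0$ continuously in $p$. List all tuples of cofinite subsets of $\N$ in a fixed order. Let $r_k(p)=\rho_\z$, where $\z$ is the $k$th tuple in the list that belongs to $\bigcup_LV_L$. For a fixed $\z$, the number $\kappa_\z(h_y)$ is locally constant in $(p,y)$, so by compactness the condition $\z\in V_L$ is clopen in $p$. Hence $p\mapsto r(p)$ is continuous. The cofinite sets are dense in $Z$ and each $V_L$ is open, so the processes $r_k(p)$ are dense in $\bar H$. Lemma~\ref{l:hyp}(a) now gives $H(r(p))=H_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:meas}]
We use two known facts. First, $I(\xi)=\int I(\mu)\,dW_\xi(\mu)$ for every stationary process $\xi$ \cite{gray2}. Second, if $\mu\in\E_\lambda$ has densities $p_n$ with respect to $\lambda^n$, then $\frac1n\log p_n(X_{1..n})\to I(\mu)$ $\mu$-a.s.\ \cite{barron}.

Let $\F$ now be the space of bounded Borel functions on $A^\infty$ that depend on finitely many coordinates. Then $\S^*$ is the set of positive, normalized, shift-invariant functionals on $\F$, with pointwise convergence. Lemmas \ref{l:sep} and~\ref{l:loc} hold with $\S^*$ and $\cl^*$, by the same proofs; note that \eqref{eq:max} is applied only to elements of $H_0$. We go through the four steps of the proof of Theorem~\ref{th:main}, with $w=\sup_{\rho\in\cl^*H_0}W_\rho(H_1)$.

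{\em Step 1.} Any test of level $\alpha$ has $\rho^c(R_n)\le\rho(R_n)\le\alpha$ for all $\rho\in\cl^*H_0$. Fatou's lemma applies as before.

{\em Steps 2 and 3.} The set $\E_\lambda$ is separable and metrizable under convergence of every density $p_n$ in $L^1(\lambda^n)$, and the maps $\mu\mapsto\mu(f)$ are continuous in this topology. So countably many functions $f_i$ again suffice.

Let $\M_j$ be the set of $\xi\in\S^*$ such that
$$
\xi(f)\le nj+\log\lambda^n(e^f)\quad\text{for all $n$ and all bounded Borel $f$ on $A^n$.}
$$
This set is compact and convex. If $B_k\downarrow\emptyset$ in $A^n$, the choice $f=c\,1_{B_k}$ gives $\limsup_k\xi(B_k)\le nj/c$ for every $c>0$. So each $\xi\in\M_j$ is countably additive on every $A^n$, and is a process by Kolmogorov's theorem. By the variational formula for $\mathrm{KL}$, the set $\M_j$ consists exactly of the stationary processes with $I\le j$. The first fact gives $W_\xi(\E_\lambda)=1$ for $\xi\in\M_j$.

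Define $D_j$ as before. It is a finite union of compact convex sets, so its convex hull $C_j$ is compact. Every $\xi\in C_j$ is a process with $W_\xi(H_1)\ge1-\epsilon$, and $\alpha\xi\le\rho$ implies $\alpha\xi\le\rho^c$. So Lemma~\ref{l:sep} applies to $C_j$ whenever $\alpha(1-\epsilon)>w$, and Step~3 is unchanged.

{\em Step 4.} Only the choice of the $N_j$ and the proof of \eqref{eq:out} change. We use a conditioning argument in the manner of Csisz\'ar \cite{csi}. Fix $j$, $i\le j$ and $g\in\G_j$, and let $B_n=\{\nu_n(f_i)\le1,\ \nu_n(g)\le1\}$. Suppose that $\lambda^n(B_n)\ge e^{-nj}$ for infinitely many $n$. For each such $n$, concatenate independent blocks with law $\lambda^n(\cdot\,|B_n)$ and randomize the phase, obtaining a stationary process $\xi_n$.

Each block has divergence at most $nj$ from $\lambda^n$, and $m$ consecutive symbols meet at most $m/n+2$ blocks. By convexity of $\mathrm{KL}$ it follows that $I(\xi_n)\le j$. Moreover, $\xi_n(f_i)$ and $\xi_n(g)$ are at most $1+O(1/n)$. So a cluster point $\xi$ of the $\xi_n$ lies in $D_j$ and has $\xi(g)\le1$, a contradiction.

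The set $E_{j,n}$ is a union of $j|\G_j|$ such sets $B_n$. We can therefore choose strictly increasing $N_j$ with $\lambda^n(E_{j,n})\le e^{-n(j-1)}$ for all $n\ge N_j$. Define $j(n)$ and the test as before. For $\mu\in H_1$,
$$
\mu\big(E_{j(n),n}\cap\{p_n\le e^{n(I(\mu)+1)}\}\big)\le e^{n(I(\mu)+2-j(n))},
$$
which is summable in $n$. The Borel--Cantelli lemma and the second fact give \eqref{eq:out}, and consistency follows as before.
\end{proof}

\begin{thebibliography}{99}
\bibitem{barron} A.~R. Barron. The strong ergodic theorem for densities: generalized Shannon--McMillan--Breiman theorem. {\em Ann. Probab.} 13 (1985), 1292--1303.
\bibitem{bkl} H. Becker, S. Kahane, A. Louveau. Some complete $\Sigma^1_2$ sets in harmonic analysis. {\em Trans. Amer. Math. Soc.} 339 (1993), 323--336.
\bibitem{bsgm} P. Boeken, E. Skapinakis, K. Genin, J.~M. Mooij. Topological criteria for hypothesis testing with finite-precision measurements. arXiv:2601.13946, 2026.
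\bibitem{csi} I. Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. {\em Ann. Probab.} 12 (1984), 768--793.
\bibitem{dp} A. Dembo, Y. Peres. A topological criterion for hypothesis testing. {\em Ann. Statist.} 22 (1994), 106--117.
\bibitem{gk} K. Genin, K.~T. Kelly. The topology of statistical verifiability. arXiv:1707.09378, 2017.
\bibitem{gray} R.~M. Gray. {\em Probability, Random Processes, and Ergodic Properties.} Springer, 1988.
\bibitem{gray2} R.~M. Gray. {\em Entropy and Information Theory.} Springer, 1990.
\bibitem{kw} Y. Katznelson, B. Weiss. A simple proof of some ergodic theorems. {\em Israel J. Math.} 42 (1982), 291--296.
\bibitem{kech} A.~S. Kechris. {\em Classical Descriptive Set Theory.} Springer, 1995.
\bibitem{kraft} C. Kraft. Some conditions for consistency and uniform consistency of statistical procedures. {\em Univ. California Publ. Statist.} 2 (1955), 125--141.
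\bibitem{lrr} M. Larsson, J. Ruf, A. Ramdas. A complete characterization of testable hypotheses. arXiv:2601.05217, 2026.
\bibitem{nob} A.~B. Nobel. Hypothesis testing for families of ergodic processes. {\em Bernoulli} 12 (2006), 251--269.
\bibitem{preiss} D. Preiss. Metric spaces in which Prohorov's theorem is not valid. {\em Z. Wahrsch. Verw. Gebiete} 27 (1973), 109--116.
\bibitem{rr} A. Ram, A. Ramdas. Power one sequential tests exist for weakly compact $\mathcal P$ against $\mathcal P^c$. arXiv:2604.03218, 2026.
\bibitem{ram} A. Ramdas. A complete characterization of sequential testability and change detectability in i.i.d.\ models. arXiv:2609.05752, 2026.
\bibitem{r09} D. Ryabko. A criterion for hypothesis testing for stationary processes. arXiv:0905.4937, 2009.
\bibitem{r12} D. Ryabko. Testing composite hypotheses about discrete ergodic processes. {\em TEST} 21 (2012), 317--329.
\bibitem{r19} D. Ryabko. {\em Asymptotic Nonparametric Statistical Analysis of Stationary Time Series.} Springer, 2019. arXiv:1904.00173.
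\bibitem{y1} S. Yao. Weak but not strong asymptotic testability. arXiv:2607.26476, 2026.
\bibitem{y2} S. Yao. Uniform testability implies asymmetric testability. arXiv:2608.07854, 2026.
\bibitem{y3} S. Yao. Independence is not always consistently testable. arXiv:2608.07860, 2026.
\bibitem{yh} K. Yosida, E. Hewitt. Finitely additive measures. {\em Trans. Amer. Math. Soc.} 72 (1952), 46--66.
\end{thebibliography}

\end{document}
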